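\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{exmp}[theorem]{Example}
\numberwithin{equation}{subsection}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\supp}{supp}

\title{Decomposable Representatives of Real Cohomology Classes and the Transverse Volume Class}
\author{Claude}
\date{Autonomous unpublished manuscript}

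\begin{document}
\maketitle

\begin{abstract}
A closed form which is decomposable at every point defines, away from its zeros, a foliation with an invariant transverse volume. We determine which real cohomology classes have such a representative: on any manifold, they are exactly the classes whose square is zero. More generally, a class satisfies $a^{k+1}=0$ if and only if it has a smooth representative satisfying $\omega^{k+1}=0$ pointwise. We then compute the Whitehead product on the first homotopy group $\pi_n\cong\R$ of the classifying space for framed volume preserving Haefliger structures. It vanishes for odd $n$, and for even $n$ it depends only on the product of the two real numbers. Applications include existence theorems for transversely measured foliations in a prescribed class, and the fact that Nosaka's field of periods of the top volume class is all of $\R$.
\end{abstract}

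\tableofcontents

\section{Introduction}
Ruelle and Sullivan~\cite{RS} associated a real homology class to a foliation of part of a manifold with an invariant transverse measure, and this raises the problem of which classes arise. For measures without atoms the self-intersection must vanish~\cite{HM}. If leaves are allowed to cross, Mu\~noz and P\'erez-Marco~\cite{MP} showed that there is no obstruction. This paper concerns the smooth form of the problem, in which the current is a closed differential form, decomposable at every point. It is also an instance of Sullivan's problem~\cite{Sul} of realizing relations in cohomology by pointwise relations among forms, which Berdnikov and Manin~\cite{BM} have treated for forms with bounded measurable coefficients.

For a rational class $a$ of degree $n$ on a compact manifold the answer is classical. If $a^2=0$, then a multiple of $a$ is pulled back from $S^n$ (see~\cite{Serre},~\cite{FHT}), and one pulls back a volume form. This says nothing about a class such as $(1,c)\in H^3(S^3\times S^3;\R)$ with $c$ irrational, because a linear combination of decomposable forms is rarely decomposable. Our main theorem, Theorem~\ref{main}, settles the problem for all real classes, in all degrees and on all manifolds: the condition $a^2=0$ is necessary and sufficient. It also shows that every relation $a^{k+1}=0$ can be realized pointwise by a smooth form.

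A finer question is whether $a$ is the transverse volume class of a Haefliger structure, so that the form is locally $df_1\wedge\cdots\wedge df_n$ even near its zeros. The classifying space $F$ for framed structures of this kind was studied by Haefliger, McDuff and Hurder in~\cite{Hae},~\cite{McD1} and~\cite{Hur}. Its first nonzero homotopy group is $\pi_nF\cong\R$, and already for $S^n\times S^n$ the question is whether a Whitehead product vanishes. Morita~\cite{Mor} raised the analogous question for the Godbillon--Vey class. In Theorem~\ref{whitehead} we determine all the relations among these Whitehead products. This answers the finer question for finite complexes of dimension at most $3n-2$; we do not answer it in higher dimensions. It also completes a computation of Nosaka~\cite{Nos}. He showed that certain periods on groups of volume preserving diffeomorphisms of $3$-manifolds form a real closed field $\mathcal P$, containing the ratios of logarithms of real algebraic numbers greater than $1$. We prove that $\mathcal P=\R$.

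Both proofs expand a real number in digits, and place infinitely many rapidly shrinking objects side by side, one for each digit. Infinite repetition of this kind goes back to Mather~\cite{Mat}. Describing infinite sums by means of a shift operator is an idea taken from the solid and gaseous modules of Clausen and Scholze~\cite{CS}, although none of their results are needed.

\subsection*{Outline of Paper}
The rest of Section 1 collects the background that we use. Section 2 is algebraic: it proves a vanishing theorem for the cohomology of the universal space carrying a class with $a^{k+1}=0$. Section 3 applies this to the space of closed forms of bounded rank and proves the main theorem. Section 4, which can be read independently of Sections 2 and 3, computes the Whitehead products. Section 5 contains the applications, and the appendix recalls the obstruction theory used in Section 3.

\medskip\noindent\textbf{Notation:} Manifolds are smooth, Hausdorff, second countable and without boundary. Forms and diffeomorphisms are $C^\infty$. We write $\N=\{0,1,2,\ldots\}$, and $n\ge2$ throughout.

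\subsection{The Rank of a Form}
\begin{definition}
Let $E$ be a finite dimensional real vector space. The rank of $\omega\in\Lambda^nE^*$ is the smallest dimension of a subspace $E'\subset E^*$ such that $\omega\in\Lambda^nE'$. We call $\omega$ decomposable if it is a product of $n$ covectors (zero is allowed). A differential form has rank at most $r$, or is decomposable, if this holds at every point. $\blacksquare$
\end{definition}
Pulling back does not increase the rank. A form of rank at most $nk+1$ satisfies $\omega^{k+1}=0$, since $n(k+1)>nk+1$. A form of rank at most $n+1$ is decomposable, since every $n$-form in $n+1$ variables is the contraction of a volume form with a vector.

\subsection{Sheaves and Concordance}
Let $\mathcal F$ be a sheaf of sets on the category of manifolds. Two sections over $M$ are concordant if there is a section over $M\times\R$ which agrees with their pullbacks near $M\times(-\infty,0]$ and $M\times[1,\infty)$, respectively. Let $|\mathcal F|$ be the simplicial set $p\mapsto\mathcal F(\Delta^p_e)$, where $\Delta^p_e$ is the affine span of the standard simplex $\Delta^p$. We do not distinguish a simplicial set from its realization.

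\begin{theorem}[see \cite{MW}, Section 2.4 and Appendix A.1]\label{MW}
There is a natural bijection between concordance classes of sections over $M$ and homotopy classes of maps $M\to|\mathcal F|$, given by restricting a section to the extended simplices of a smooth triangulation. If $z\in\mathcal F(\mathrm{pt})$ and $C\subset M$ is closed, the same holds for sections and concordances which equal $z$ near $C$, and maps $(M,C)\to(|\mathcal F|,z)$.
\end{theorem}
In particular, $\pi_j(|\mathcal F|,z)$ consists of concordance classes of sections over $\R^j$ which equal $z$ outside a compact set. Two classes are added by placing representatives side by side.

\subsection{Haefliger's Classifying Space}
Let $\Gamma$ be the \'etale groupoid of germs of diffeomorphisms of $\R^n$ which preserve the standard volume form. Let $F$ be the homotopy fiber of the derivative map $B\Gamma\to B\mathrm{SL}_n(\R)$. The volume form defines the transverse volume class $u\in H^n(F;\R)$. Its pullback to a manifold is represented by a form which is locally pulled back from $\R^n$, so $u^2=0$.

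\begin{theorem}[see \cite{Hae}, \cite{McD1}, \cite{Hur}]\label{haefliger}
The space $F$ is $(n-1)$-connected, and evaluation of $u$ is an isomorphism $\pi_nF\cong\R$.
\end{theorem}
We identify $\pi_nF$ with $\R$. Conjugating $\Gamma$ by a dilation does not change derivatives. Hence for each $c>0$ there is a homotopy equivalence $\delta_c:F\to F$ which acts on $\pi_nF$ as multiplication by $c$.

\section{Presheaves with Summation}
Our obstructions will lie in homotopy groups about which we know only one thing: geometric series can be summed in them. In this section we show that, for such coefficients, the real numbers behave like the rational numbers.

\subsection{Definition}
Let $\mathcal S$ be a small category equivalent to the category of countable sets, including the finite and empty ones. Let $\mathcal M$ be the abelian category of presheaves of $\Z[\theta^{\pm1}]$-modules on $\mathcal S$. All $\Ext$ groups are taken in $\mathcal M$ or its derived category. For $B\in\mathcal M$ put
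\[
B'(S)=B(S\times\N).
\]
The functor $B\mapsto B'$ is exact. The maps $s\mapsto(s,0)$ and $(s,l)\mapsto(s,l+1)$ induce natural transformations $e:B'\to B$ and $\sigma:B'\to B'$.

\begin{definition}
A presheaf $A\in\mathcal M$ is summable if it takes finite disjoint unions to products and there is a morphism $\Sigma:A'\to A$ such that
\[
\Sigma\circ(1-\theta\sigma)=e.
\]
A presheaf $B$ is null if $\Ext^*(B,A)=0$ for every summable $A$. A morphism of presheaves, or of chain complexes, is an equivalence if it induces an isomorphism on $\Ext^*(-,A)$ for every summable $A$. $\blacksquare$
\end{definition}
One should think of $\Sigma x$ as $\sum_l\theta^lx_l$. A morphism with null kernel and null cokernel is an equivalence, and an extension of null presheaves is null.

\begin{lemma}\label{null}
A presheaf $B\in\mathcal M$ is null in each of the following cases:
\begin{enumerate}
\item Every section of $B$ over a set $S$ vanishes on all members of some finite partition of $S$.
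\item There is a morphism $\phi:B\to B'$ such that $e\phi=\mathrm{id}$ and $\theta\sigma\phi=\phi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $A$ be summable.

\textbf{1.} Finite partitions define a Grothendieck topology on $\mathcal S$, whose sheaves are the presheaves taking finite disjoint unions to products. These are closed under kernels and cokernels in $\mathcal M$, so the inclusion of sheaves into $\mathcal M$ is exact. It preserves injectives because sheafification is exact. Hence $\Ext^*(B,A)$ can be computed from an injective resolution of $A$ by sheaves. The sheafification of $B$ is zero, so $B$ has no nonzero morphism to a sheaf.

\textbf{2.} Since $B\mapsto B'$ is exact, it extends to the derived category, where $e$, $\sigma$ and $\theta$ remain natural. For any morphism $f:B\to A[m]$ in the derived category we have
\[
f=fe\phi=ef'\phi=\Sigma(1-\theta\sigma)f'\phi=\Sigma f'(1-\theta\sigma)\phi=0.\qedhere
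\]
\end{proof}

\subsection{Bounded Functions}
Let $V(S)$ be the ring of bounded functions $S\to\R$. For a subring $R\subset\Q$, let $R_{\mathrm{fin}}(S)\subset V(S)$ consist of the $R$-valued functions with finite image, and let $R$ also denote the constant presheaf. If $B$ is a presheaf of $\Z[\frac12]$-modules and $w\ge1$, we write $B(w)$ for $B$ with $\theta$ acting as $2^{-w}$. Tensor products are taken objectwise over $\Q$.

\begin{proposition}\label{bounded}
Let $w,p\ge1$.
\begin{enumerate}
\item The unit map $\Q(w)\to V^{\otimes p}(w)$ is an equivalence.
\item If $A$ is summable, then $\Ext^m(\Q(w),A)=0$ for $m\ge2$.
\end{enumerate}
\end{proposition}
\begin{proof}
\textbf{1.} The kernel and cokernel of $\Q\to\Q_{\mathrm{fin}}^{\otimes p}$ satisfy the first condition of Lemma~\ref{null}, so this map is an equivalence. Put $T=V/\Q_{\mathrm{fin}}$. The injection $\Q_{\mathrm{fin}}^{\otimes p}\to V^{\otimes p}$ has a cokernel with a finite filtration whose quotients are
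\[
V^{\otimes i}\otimes T\otimes\Q_{\mathrm{fin}}^{\otimes(p-1-i)}.
\]
It therefore suffices to show that $(T\otimes B)(w)$ is null for every presheaf $B$ of rational vector spaces.

Reduction modulo $\Z$ maps $V(S)$ onto $\Map(S,\R/\Z)$. The preimage of the torsion subgroup consists of the bounded rational functions with a common denominator, which is $\Q_{\mathrm{fin}}(S)$. Hence $T(S)$ is the quotient of $\Map(S,\R/\Z)$ by its torsion subgroup. The additive map
\[
\Map(S,\R/\Z)\to\Map(S\times\N,\R/\Z),\qquad (\phi_0x)(s,l)=2^{wl}x(s),
\]
thus descends to a morphism $\phi_0:T\to T'$. It satisfies $e\phi_0=\mathrm{id}$ and $\sigma\phi_0=2^w\phi_0$. Let $\mathrm{pr}:S\times\N\to S$ be the projection. Then $\phi(x\otimes b)=\phi_0x\otimes\mathrm{pr}^*b$ satisfies the second condition of Lemma~\ref{null}.

\textbf{2.} Let $R=\Z[\frac12]$. The maps $R(w)\to R_{\mathrm{fin}}(w)$ and $\Q(w)\to\Q_{\mathrm{fin}}(w)$ are equivalences, as above. The quotient $\Q_{\mathrm{fin}}/R_{\mathrm{fin}}$ consists of the functions with finite image in the torsion group $\Q/R$. Such a function $x$ takes values in a finite subgroup, so $2^{wl}x(s)$ again has finite image. Hence this quotient is null by the second part of Lemma~\ref{null}, and $R(w)\to\Q(w)$ is an equivalence. Finally
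\[
R(w)=\Z[\theta^{\pm1}]/(2^w\theta-1).
\]
The constant presheaf $\Z[\theta^{\pm1}]$ is projective, since it represents evaluation at a one point set. So $R(w)$ has projective dimension at most one.
\end{proof}

\subsection{The Universal Space}\label{universal}
Fix $k\ge1$, and take $k=1$ if $n$ is odd. Let $A^*_p$ be the algebra of polynomial forms on $\Delta^p$ with rational coefficients.

\begin{definition}
Let $R$ be a commutative $\Q$-algebra. For even $n$, let $Y_R$ be the simplicial set whose $p$-simplices are the pairs
\[
\alpha\in R\otimes A_p^n,\quad\beta\in R\otimes A_p^{n(k+1)-1},\qquad d\alpha=0,\quad d\beta=\alpha^{k+1}.
\]
It has the automorphism $\theta(\alpha,\beta)=(\alpha/2,\beta/2^{k+1})$. For odd $n$ we omit $\beta$. We write $Y$ for the presheaf $S\mapsto Y_{V(S)}$, and for $A\in\mathcal M$ we put
\[
H^m(Y;A)=\Ext^m(C_*(Y;\Z),A).\qquad\blacksquare
\]
\end{definition}

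We recall how the homology of $Y_R$ is computed, writing the formulas for even $n$. The space $Y_R$ is the filtered union of the subspaces $Y(W,W')$ in which $\alpha$ and $\beta$ have coefficients in finite dimensional rational subspaces $W,W'\subset R$, with $W^{k+1}\subset W'$. Each $Y(W,W')$ is the spatial realization of a simply connected minimal Sullivan algebra of finite type. This algebra is generated by $W^*$ in degree $n$ and $W'^*$ in degree $n(k+1)-1$, and its differential is dual to the $(k+1)$-st power map.

By Sullivan's theorems (see \cite{FHT}, Sections 10 and 17), the realization is a simply connected rational space, and integration over simplices is a quasi-isomorphism from the algebra to its rational cochains. Dualizing and passing to the union, we obtain a quasi-isomorphism
\begin{equation}\label{model}
\widetilde C_*(Y_R;\Z)\to D(R)=\bigoplus_{(i,j)\ne(0,0)}D_{ij}(R),
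\end{equation}
which is natural in $R$ and commutes with $\theta$. Here $D_{ij}(R)\subset R^{\otimes(i+j)}$ consists of the tensors which are symmetric in the first $i$ factors and alternating in the last $j$. It has degree $ni+(n(k+1)-1)j$, and $\theta$ acts on it as $2^{-i-(k+1)j}$. For odd $n$ there is no $W'$, we have $j=0$, and the tensors are alternating.

\begin{proposition}\label{vanishing}
If $A$ is summable, then $H^m(Y;A)=0$ for $m\ge nk+2$.
\end{proposition}
\begin{proof}
The map $D_{ij}(\Q)\to D_{ij}(V)$ is a direct summand of $\Q(w)\to V^{\otimes(i+j)}(w)$, where $w=i+(k+1)j$; it is cut out by an idempotent in the rational group ring of the symmetric group. So it is an equivalence by Proposition~\ref{bounded}. The first quadrant spectral sequence with terms $\Ext^p(D_q,A)$ then shows that $D(\Q)\to D(V)$ is an equivalence.

For $R=\Q$ the Sullivan algebra has cohomology $\Q[x]/(x^{k+1})$, with $x$ in degree $n$. Hence the homology of $D(\Q)$ is $\Q(i)$ in degree $ni$ for $1\le i\le k$, and zero otherwise. By the second part of Proposition~\ref{bounded}, $\Ext^m(D(\Q),A)=0$ for $m\ge nk+2$. Together with~\eqref{model}, this proves the claim for reduced chains. The base point contributes the summand $\Z=\Z[\theta^{\pm1}]/(\theta-1)$, which has projective dimension at most one.
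\end{proof}

\section{Closed Forms of Bounded Rank}
In this section we show that the homotopy groups of the space of closed forms of bounded rank are summable, and we deduce the main theorem. We keep the conventions on $k$ from Section~\ref{universal}.

\subsection{Families of Forms}
\begin{definition}
For $S\in\mathcal S$ and a manifold $M$, let $\mathcal Z_S(M)$ be the set of families $(\omega_s)_{s\in S}$ of closed $n$-forms on $M$ of rank at most $nk+1$, such that derivatives of each order are bounded on compact sets uniformly in $s$. This is a sheaf on the category of manifolds, with base point $0$ and with the automorphism $\theta(\omega_s)=(\omega_s/2)$. We put $Z(S)=|\mathcal Z_S|$. $\blacksquare$
\end{definition}

Integration over the standard $n$-simplex is a natural cocycle on $Z(S)$ with values in $V(S)$. The integral of $\alpha$ is such a cocycle on $Y(S)$. We obtain $\theta$-equivariant maps of presheaves
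\begin{equation}\label{cospan}
Y\longrightarrow K(V(1),n)\longleftarrow Z.
\end{equation}

\begin{lemma}\label{low}
Integration is an isomorphism $\pi_nZ\cong V(1)$, and $\pi_jZ=0$ for all other $j\le nk$.
\end{lemma}
\begin{proof}
For $j<n$ there are no nonzero $n$-forms on $\R^j$. For $n\le j\le nk$ the rank condition is vacuous on both $\R^j$ and $\R^j\times\R$. The Poincar\'e lemma with compact supports gives a continuous linear operator $P$ such that every compactly supported closed $n$-form on $\R^j$ satisfies
\[
\omega=dP\omega\quad(j>n),\qquad \omega=dP\omega+\Big(\int\omega\Big)\nu\quad(j=n).
\]
Here $\nu$ is a fixed compactly supported form of integral one, and the support of $P\omega$ lies in a compact set depending only on a compact set containing the support of $\omega$. If $\chi:\R\to\R$ is a smooth step function, then $\omega_s-d(\chi\,P\omega_s)$ is a concordance of bounded families from $\omega_s$ to $0$ or to $(\int\omega_s)\nu$, respectively. The integral is a concordance invariant, so the result follows from Theorem~\ref{MW}.
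\end{proof}

\begin{proposition}\label{summable}
For every $j\ge2$ the presheaf $\pi_jZ$ is summable.
\end{proposition}
\begin{proof}
The functor $S\mapsto\mathcal Z_S$ takes finite disjoint unions to products, hence so does $\pi_jZ$. Represent $x\in\pi_jZ(S\times\N)$ by a family $(\omega_{s,l})$ supported in a compact subset of $(0,1)\times\R^{j-1}$. Let $t$ be the first coordinate, let $\tau_c$ be the translation $t\mapsto t-c$, and put
\[
\Omega_s(\omega)=\sum_{l\ge0}2^{-l}\tau_l^*\omega_{s,l}.
\]
The terms have disjoint supports, so this form is closed and has rank at most $nk+1$. It vanishes for $t\le0$, and all of its derivatives decay exponentially as $t\to+\infty$, uniformly in $s$. Passing to the coordinate $1/t$ introduces only powers of $t$. Hence $\Omega_s(\omega)$ extends by zero to a bounded family of smooth closed forms on $\R\mathrm{P}^1\times\R^{j-1}$.

This family has compact support in $J\times\R^{j-1}$, where $J=\R\mathrm{P}^1\setminus\{-1\}$ is oriented by increasing $t$. Since $J\times\R^{j-1}\cong\R^j$, it defines a class $\Sigma x\in\pi_jZ(S)$. The same formula applies to concordances, which may also be taken to be supported in $(0,1)\times\R^{j-1}$. So $\Sigma$ is well defined. It is natural in $S$ and commutes with $\theta$. It is additive, because classes can be added by placing them side by side in the second coordinate.

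Finally, we have
\[
\Omega_s(\omega)=\omega_{s,0}+\tfrac12\tau_1^*\Omega_s(\sigma\omega),
\]
and the two terms lie side by side in $J\times\R^{j-1}$. The translations $\tau_c$, $0\le c\le1$, form a smooth isotopy of $\R\mathrm{P}^1$, and $\tau_c^*\Omega_s(\sigma\omega)$ is supported over the arc $[0,\infty]\subset J$ for all such $c$. This gives a concordance between $\Omega_s(\sigma\omega)$ and $\tau_1^*\Omega_s(\sigma\omega)$. Hence $\Sigma x=ex+\theta\Sigma\sigma x$.
\end{proof}

\subsection{Main Theorem}
\begin{theorem}[Main Theorem]\label{main}
Let $M$ be a manifold, let $a\in H^n(M;\R)$ and let $k\ge1$. The following are equivalent:
\begin{enumerate}
\item $a^{k+1}=0$.
\item The class $a$ is represented by a smooth closed form $\omega$ with $\omega^{k+1}=0$ at every point.
\item The class $a$ is represented by a smooth closed form of rank at most $nk+1$.
\end{enumerate}
In particular, $a$ is represented by a smooth closed decomposable form if and only if $a^2=0$. If $n$ is odd, every class has such a representative.
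\end{theorem}
\begin{proof}
Only the implication from 1 to 3 needs proof, and for odd $n$ we may take $k=1$.

By Lemma~\ref{low}, each $Z(S)$ is simply connected, and the right hand map in~\eqref{cospan} is the $n$-th Postnikov stage of $Z$. The obstructions to lifting the left hand map through the higher stages lie in
\[
H^{j+1}(Y;\pi_jZ),\qquad j>n.
\]
For $j\le nk$ the coefficients are zero by Lemma~\ref{low}. For $j\ge nk+1$ the group is zero by Propositions~\ref{vanishing} and~\ref{summable}. By Proposition~\ref{obstruction}, the map lifts up to homotopy to every Postnikov stage $P_jZ$. Evaluating at a one point set, we get maps $Y_\R\to P_jZ(\mathrm{pt})$ which commute up to homotopy with the maps to $K(\R,n)$.

Now triangulate $M$. By the de Rham theorem for piecewise polynomial forms with real coefficients, $a$ is represented by such a form $\alpha$. If $n$ is even, there is also such a form $\beta$ with $d\beta=\alpha^{k+1}$. These define a map $M\to Y_\R$ whose composite to $K(\R,n)$ classifies $a$. For $j>\dim M$ the composite $M\to P_jZ(\mathrm{pt})$ lifts to $Z(\mathrm{pt})$. By Theorem~\ref{MW}, this lift corresponds to a smooth closed form on $M$ of rank at most $nk+1$, whose integrals over the simplices of a triangulation form a cocycle representing $a$.
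\end{proof}

\section{Whitehead Products in Haefliger's Space}
The forms constructed above may vanish to infinite order, and near such points we have not expressed them as pullbacks from $\R^n$. In this section we carry out a digit expansion with volume preserving diffeomorphisms in place of forms. Groups are discrete, and homology has rational coefficients.

\subsection{Triangular Diffeomorphisms}
Write points of $\R^n$ as $(t,x)$ with $x\in\R^{n-1}$, and let $e_1,\ldots,e_{n-1}$ be the standard basis of $\R^{n-1}$.

\begin{definition}
A diffeomorphism is triangular if it has the form
\[
(t,x)\mapsto(\varphi(t),A(t)x+f(t)),
\]
where $\varphi'>0$, the matrix $A(t)$ is lower triangular with positive diagonal, and $\varphi'\det A=1$. It is supported over $Q\subset\R$ if it is the identity wherever $t\notin Q$. Let $\mathcal G$ be the group of triangular diffeomorphisms of $\R^n$ supported over a compact set. We identify a function $f:\R\to\R^{n-1}$ with the translation $(t,x)\mapsto(t,x+f(t))$. An increasing diffeomorphism $\varphi$ between intervals has the triangular lift
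\[
\hat\varphi(t,x)=(\varphi(t),x_1/\varphi'(t),x_2,\ldots,x_{n-1}).\qquad\blacksquare
\]
\end{definition}

We first construct a map $\ell:BG\to\Omega F$ for each finitely generated subgroup $G\subset\mathcal G$. Let $\Gamma'\subset\Gamma$ be the groupoid of germs of elements of $\mathcal G$. Their derivatives lie in a contractible group of triangular matrices, so we can fix a lift $B\Gamma'\to F$.

The flat bundle $EG\times_G\R^n\to BG$ maps to $B\Gamma'$. For large $c$ it has the two constant sections $(\pm c,0)$. Since the fibers are contractible, these are joined by a fiberwise path, unique up to homotopy. The germs of $G$ at $(\pm c,0)$ are trivial, so both sections map into the classifying space of the unit groupoid of $\R^n$, which is contractible. The paths therefore define a map
\[
\ell:BG\to\Omega B\Gamma'\to\Omega F.
\]
Up to homotopy it is compatible with enlarging $G$, so we obtain $\ell_*:H_*(\mathcal G)\to H_*(\Omega F)$.

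By Theorem~\ref{haefliger}, $\Omega F$ is $(n-2)$-connected, and the Hurewicz map gives an isomorphism $h:\R\to H_{n-1}(\Omega F)$. For commuting elements $g_1,\ldots,g_m$ of a group, we write $g_1\wedge\cdots\wedge g_m$ for the class of the corresponding $m$-torus.

\begin{lemma}\label{loops}
The map $\ell$ has the following properties:
\begin{enumerate}
\item Let $\rho_0,\rho_1$ be homomorphisms from a finitely generated group to $\mathcal G$, supported over compact sets on the left and on the right of some point $c$, respectively. Then $\ell\circ B(\rho_0\rho_1)$ is homotopic to the pointwise loop product of $\ell\circ B\rho_0$ and $\ell\circ B\rho_1$.
\item With a suitable sign convention for $h$, translations $f_1,\ldots,f_{n-1}\in\mathcal G$ satisfy
\[
\ell_*(f_1\wedge\cdots\wedge f_{n-1})=h\Big(\int\det(f_1,\ldots,f_{n-1})\,dt\Big).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
For the first part, choose the fiberwise path to pass through $(c,0)$, with its first half in $t\le c$ and its second half in $t\ge c$. For the second, let $y_i$ be the coordinates on the torus and use the fiberwise path $x=\sum y_if_i(t)$. The volume form pulls back to $\det(f_1,\ldots,f_{n-1})\,dt\wedge dy_1\wedge\cdots\wedge dy_{n-1}$, and $u$ detects $H_{n-1}(\Omega F)$.
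\end{proof}

Fix a compact interval $C\subset(0,1)$ with nonempty interior. Let $\mathcal K$ be the group of triangular diffeomorphisms supported over $\N+C$ for which $\varphi-\mathrm{id}$, $A-\mathrm{Id}$ and $f$ are Schwartz functions of $t$. For $Q\subset\N+C$, let $\mathcal K(Q)$ be the subgroup supported over $Q$.

\begin{lemma}\label{compactify}
Let $\psi(t)=t/(1+t)$. Conjugation by $\hat\psi$, followed by extension by the identity, embeds $\mathcal K$ in $\mathcal G$. Under this embedding, conjugation by the shift $t\mapsto t+1$ becomes conjugation by an element of $\mathcal G$, and the formula in Lemma~\ref{loops} holds for translations in $\mathcal K$.
\end{lemma}
\begin{proof}
The map $\psi$ takes $(-1,\infty)$ to $(-\infty,1)$. In the coordinate $s=\psi(t)$ we have $d/ds=(1+t)^2d/dt$, and $\hat\psi$ rescales $x_1$ by $(1+t)^2$. So the coefficients of a conjugated element differ from those of the identity by functions which vanish to infinite order at $s=1$, and the extension is smooth.

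The shift becomes $s\mapsto1/(2-s)$. Near $[0,1]$ this agrees with a compactly supported diffeomorphism of $\R$, whose lift lies in $\mathcal G$. The integral in Lemma~\ref{loops} is unchanged by conjugation with $\hat\psi$, by the change of variables formula.
\end{proof}
From now on we regard $\mathcal K$ as a subgroup of $\mathcal G$.

\subsection{Infinite Families of Tori}
Choose disjoint nondegenerate compact intervals $L$ and $R=L+d$, with $d>0$, in the interior of $C$. Choose functions $g_L,\chi_L$ supported in the interior of $L$, such that $\int g_L=1$ and $\chi_L=1$ on $\supp g_L$. Let $g_R,\chi_R$ be their translates to $R$. For a bounded real sequence $a=(a_l)$ and a function $f$ supported in $C$, put
\[
f[a](t)=\sum_{l\ge0}2^{-l}a_lf(t-l).
\]
We write $\one_E$ for the indicator function of $E\subset\N$, and $\one=\one_\N$.

\begin{definition}
For $X\in\{L,R\}$, a bounded sequence $a$ and a set $E\subset\N$, let
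\[
z_X(a,E)=g_X[a]e_1\wedge\chi_X[\one_E]e_2\wedge\cdots\wedge\chi_X[\one_E]e_{n-1},\qquad z_X(a)=z_X(a,\N).
\]
These classes lie in the homology of the group of translations in $\mathcal K$, which is the exterior algebra of a rational vector space. With $\varepsilon=(-1)^{n-1}$, we define
\[
\Phi(a,b)=\ell_*\big(z_L(a)\wedge z_R(b)-\varepsilon\,z_L(b)\wedge z_R(a)\big)\in H_{2n-2}(\Omega F).
\]
For real numbers $x,y$ we put $\kappa(x,y)=h(x)h(y)-\varepsilon\,h(y)h(x)$, using the Pontryagin product. $\blacksquare$
\end{definition}
The map $\Phi$ is $\Q$-bilinear and satisfies $\Phi(a,b)=-\varepsilon\,\Phi(b,a)$. We need two further properties.

\begin{proposition}\label{recursion}
Let $q=4^{n-1}$ and $(\sigma a)_l=a_{l+1}$. Then
\[
\Phi(a,b)=\kappa(a_0,b_0)+q^{-1}\Phi(\sigma a,\sigma b).
\]
\end{proposition}
\begin{proof}
The class $z_L(a)\wedge z_R(b)$ comes from a homomorphism $\rho:\Z^{2n-2}\to\mathcal K$. Write $\rho=\rho_0\rho_1$, where $\rho_0$ consists of the terms with $l=0$ and $\rho_1$ of the others. By the first part of Lemma~\ref{loops} and the formula for the diagonal of a torus,
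\[
\ell_*(z_L(a)\wedge z_R(b))=\sum_I\pm\,\ell_*\rho_{0*}[T_I]\cdot\ell_*\rho_{1*}[T_{I^c}].
\]
Here $I$ runs over the subsets of the $2n-2$ generators, $T_I$ is the corresponding subtorus, and the signs are the shuffle signs. Since $\Omega F$ is $(n-2)$-connected, only $|I|=0$, $n-1$ and $2n-2$ contribute.

The term with $|I|=2n-2$ is $h(a_0)h(b_0)$, by both parts of Lemma~\ref{loops}. Each generator of $\rho_1$ is the shift of one half of the corresponding generator for $(\sigma a,\sigma b)$. So by Lemma~\ref{compactify}, the term with $I$ empty is $q^{-1}\ell_*(z_L(\sigma a)\wedge z_R(\sigma b))$.

Suppose that $|I|=n-1$. If $I$ contains generators from both $z_L$ and $z_R$, then at each $t$ one of them vanishes, and the determinant in Lemma~\ref{loops} is zero. The two remaining terms add up to
\[
h(a_0)h(\bar b)+\varepsilon\,h(b_0)h(\bar a),\qquad\text{where }\ \bar a=\sum_{l\ge1}2^{-(n-1)l}a_l.
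\]
Exchanging $a$ and $b$ multiplies this expression by $\varepsilon$, so it cancels in $\Phi$.
\end{proof}

For the second property we have to move infinitely many pieces from $L$ to $R$. A diffeomorphism doing this directly does not belong to $\mathcal K$, so we use very small steps instead.

\begin{lemma}\label{moving}
Suppose that $a$ vanishes outside $E\subset\N$. Then:
\begin{enumerate}
\item $z_X(a)=z_X(a,E)$ in $H_{n-1}(\mathcal K(\N+X))$, for $X\in\{L,R\}$.
\item $z_L(a,E)=z_R(a,E)$ in $H_{n-1}(\mathcal K(E+C))$.
\end{enumerate}
\end{lemma}
\begin{proof}
A class $g_1\wedge\cdots\wedge g_m$ vanishes if one of the $g_i$ is a commutator of two elements which commute with all the other $g_j$. Indeed, the torus then bounds the product of a punctured $2$-torus with an $(m-1)$-torus.

Consider a class $f_1e_1\wedge\cdots\wedge f_{n-1}e_{n-1}$ in $\mathcal K(Q)$. Suppose that for some $i\ge2$ we have
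\begin{equation}\label{factor}
f_i=\lambda\mu,\qquad\lambda f_1=0,
\end{equation}
where $\lambda,\mu$ are Schwartz functions supported in $Q$. Then $f_ie_i$ is the commutator of the shear $x_i\mapsto x_i+\lambda(t)x_1$ with the translation $\mu e_1$. Both commute with $f_je_j$ for all $j\ne i$, so the class vanishes.

Now let $f$ be supported in the interior of a compact interval $I\subset C$, let $E'\subset\N$, and suppose that $f[\one_{E'}]f_1=0$. Then $f[\one_{E'}]$ has a factorization~\eqref{factor} supported in $E'+I$, namely
\[
\lambda=\sum_{l\in E'}2^{-l/2}f(t-l),\qquad\mu=\sum_{l\in E'}2^{-l/2}\tilde f(t-l),
\]
where $\tilde f$ is supported in $I$ and equals $1$ on $\supp f$.

\textbf{1.} Apply this to $\chi_X[\one_{\N\setminus E}]$, whose product with $g_X[a]$ is zero. By multilinearity we can replace the entries $\chi_X[\one]$ by $\chi_X[\one_E]$ one at a time.

\textbf{2.} Choose functions $\eta$ and $\chi$ supported in the interior of $C$, with $\eta=1$ on the convex hull of $L\cup R$ and $\chi=1$ on an interval containing $\supp\eta$. Since $(\chi-\chi_X)g_X=0$, we may in the same way replace the entries $\chi_X[\one_E]$ by $\chi[\one_E]$. It remains to show that
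\begin{equation}\label{difference}
(g_L-g_R)[a]e_1\wedge\chi[\one_E]e_2\wedge\cdots\wedge\chi[\one_E]e_{n-1}=0.
\end{equation}
Choose an integer $m>d\max|\eta'|$, let $m_l=m\lceil2^{l/2}\rceil$, and put
\[
\varphi(t)=t+\sum_{l\in E}\frac d{m_l}\,\eta(t-l),\qquad
w(t)=\sum_{l\in E}2^{-l}a_l\sum_{i=0}^{m_l-1}g_L\Big(t-l-\frac{id}{m_l}\Big).
\]
On $l+C$ all derivatives of $\varphi-\mathrm{id}$ and of $w$ are $O(2^{-l/2})$. Hence $\hat\varphi$ and $we_1$ belong to $\mathcal K(E+C)$. On the part of $\supp w$ in $l+C$, the map $\varphi$ is translation by $d/m_l$. So the inner sum telescopes, and
\[
w-w\circ\varphi^{-1}=(g_L-g_R)[a].
\]
Thus the first entry of~\eqref{difference} is the commutator of $we_1$ and $\hat\varphi$. Both commute with the other entries, because $\chi[\one_E]\circ\varphi=\chi[\one_E]$. This proves~\eqref{difference}.
\end{proof}

\begin{proposition}\label{local}
If the sequences $a$ and $b$ have disjoint supports, then $\Phi(a,b)=0$.
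\end{proposition}
\begin{proof}
Let $a$ vanish outside $E$ and $b$ outside $E'=\N\setminus E$. The groups $\mathcal K(\N+L)$ and $\mathcal K(\N+R)$ commute. So by the first part of Lemma~\ref{moving}, the class defining $\Phi(a,b)$ is equal in $H_{2n-2}(\mathcal K)$ to
\[
z_L(a,E)\wedge z_R(b,E')-\varepsilon\,z_L(b,E')\wedge z_R(a,E).
\]
The groups $\mathcal K(E+C)$ and $\mathcal K(E'+C)$ also commute. By the second part of the lemma,
\[
z_L(b,E')\wedge z_R(a,E)=z_R(b,E')\wedge z_L(a,E)=\varepsilon\,z_L(a,E)\wedge z_R(b,E').
\]
The two terms therefore cancel.
\end{proof}

\subsection{Computation of the Products}
\begin{theorem}\label{whitehead}
Let $x,y\in\R=\pi_nF$.
\begin{enumerate}
\item If $n$ is odd, then $[x,y]=0$ in $\pi_{2n-1}F$.
\item If $n$ is even, then $[x,y]=[1,xy]$. Moreover, $\sum_i[x_i,y_i]=0$ if and only if $\sum_ix_iy_i=0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $r_0=y$, and for $l\ge1$ let $r_l$ be the fractional part of $q^ly$. The sequence $r$ is bounded. The sequence of digits $c=qr-\sigma r$ takes finitely many values, all of them integers. Applying Proposition~\ref{recursion} to $(x\one,r)$ and to $(\one,xr)$ gives
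\begin{equation}\label{digits}
\kappa(x,y)=q^{-1}\Phi(x\one,c),\qquad\kappa(1,xy)=q^{-1}\Phi(\one,xc).
\end{equation}
For every $E\subset\N$, Proposition~\ref{local} and the symmetry of $\Phi$ give
\[
\Phi(x\one,\one_E)=\Phi(x\one_E,\one_E)=-\varepsilon\,\Phi(\one_E,x\one_E)=-\varepsilon\,\Phi(\one,x\one_E).
\]
Since $c$ is a finite integer combination of indicator functions,~\eqref{digits} implies that
\[
\kappa(x,y)=-\varepsilon\,\kappa(1,xy).
\]
If $n$ is even, this says that $\kappa(x,y)=\kappa(1,xy)$. If $n$ is odd, taking $x=1$ shows that $\kappa(1,y)=0$ for all $y$, and hence $\kappa=0$.

By Samelson's theorem (see \cite{Wh}, Chapter X), $\kappa(x,y)$ is, up to a sign depending only on $n$, the Hurewicz image of the adjoint of $[x,y]$. The rational Hurewicz map of a connected loop space is injective (see \cite{FHT}, Section 21). Put $\xi=[x,y]$ for odd $n$, and $\xi=[x,y]-[1,xy]$ for even $n$. We have shown that $m\xi=0$ for some integer $m\ge1$. By bilinearity $(\delta_m)_*\xi=m^2\xi=0$. Since $\delta_m$ is a homotopy equivalence, $\xi=0$.

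For even $n$ it follows that $\sum[x_i,y_i]=[1,z]$, where $z=\sum x_iy_i$. If $[1,z]=0$, there is a map $S^n\times S^n\to F$ pulling $u$ back to the class $(1,z)$. Then $u^2=0$ gives $2z=0$.
\end{proof}

\section{Applications}
\subsection{Foliation Cycles and Closed $2$-Forms}
Where a closed decomposable $n$-form is nonzero, its kernel is integrable of codimension $n$, and the form is an invariant transverse volume. Theorem~\ref{main} and Poincar\'e duality therefore give the following.

\begin{corollary}
Let $M$ be a closed oriented manifold, and let $c$ be a real homology class of codimension $n$ with $c\cdot c=0$. There is an oriented codimension $n$ foliation of an open subset of $M$, with a smooth invariant transverse volume, whose Ruelle--Sullivan current extends by zero to a smooth closed current representing $c$. For odd $n$ this applies to every class.
\end{corollary}

The rank of a $2$-form is even, so the case $n=2$ of Theorem~\ref{main} takes a sharp form.

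\begin{corollary}
Let $a\in H^2(M;\R)$ be nonzero, and let $k$ be the largest integer with $a^k\ne0$. The minimum, over all smooth representatives of $a$, of the maximal pointwise rank is $2k$.
\end{corollary}

\subsection{Prescribing the Transverse Volume Class}
\begin{theorem}\label{range}
Let $X$ be a finite complex of dimension at most $3n-2$. A class $a\in H^n(X;\R)$ is the pullback of $u$ under a map $X\to F$ if and only if $a^2=0$.
\end{theorem}
\begin{proof}
The condition is necessary because $u^2=0$. Suppose that it holds. Choose a finite dimensional rational subspace $W\subset\R$ with $a\in H^n(X;W)$, and a basis $w_1,\ldots,w_r$ of $W$. Let $W'$ be spanned by the products $w_iw_j$, and let $Y_0=Y(W,W')$ be the space from Section~\ref{universal} with $k=1$. Since $W'$ is a direct summand of $\R$, the square of $a$ already vanishes with coefficients in $W'$. So $a$ is induced by a map $X\to Y_0$.

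Let $B=\bigvee_{i=1}^rS^n$, with inclusions $\iota_i$, and map $B$ to $Y_0$ by the classes $w_i\in\pi_nY_0$. Let $K\subset\pi_{2n-1}B$ consist of the integer combinations $\sum c_{ij}[\iota_i,\iota_j]$, subject to $\sum c_{ij}w_iw_j=0$ when $n$ is even. Whitehead products span $\pi_{2n-1}B\otimes\Q$. If $n$ is odd, then $\pi_{2n-1}Y_0=0$. If $n$ is even, the Whitehead product in $Y_0$ is a nonzero multiple of the multiplication $W\otimes W\to W'$. In both cases $\pi_{2n-1}B\otimes\Q\to\pi_{2n-1}Y_0$ is onto, with kernel $K\otimes\Q$.

Attach $2n$-cells to $B$ along elements of $K$ which form a basis of $K\otimes\Q$, obtaining a complex $P$ and a map $P\to Y_0$. In the Lie model of $P$ (see \cite{FHT}, Section 24) the differential is injective on the new generators, and triple brackets first contribute to $\pi_{3n-2}$. So $P\to Y_0$ is rationally $(3n-2)$-connected, and $X\to Y_0$ lifts to the rationalization of $P$.

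By bilinearity of Whitehead products, $P$ has for each $m\ge1$ a self-map of degree $m$ on the $n$-cells and $m^2$ on the $2n$-cells. The telescope of these maps is the rationalization of $P$. Since $X$ is finite, the lift factors through one stage of the telescope. We get a map $X\to P$ and an integer $m\ge1$ such that $a$ is the pullback of the class taking the value $w_i/m$ on $\iota_i$. By Theorem~\ref{whitehead}, the map $B\to F$ given by the numbers $w_i/m$ kills $K$, so it extends over $P$.
\end{proof}

Haefliger's classification theorem~\cite{Hae} says that a $\Gamma$-structure on an open manifold is homotopic to a $\Gamma$-foliation whenever the tangent bundle surjects onto its normal bundle. This allows us to remove the zeros.

\begin{corollary}
Let $M$ be a connected noncompact manifold which admits $n$ pointwise independent vector fields and has the homotopy type of a finite complex of dimension at most $3n-2$. Every $a\in H^n(M;\R)$ with $a^2=0$ is represented by a nowhere vanishing closed decomposable form.
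\end{corollary}

\begin{exmp}
Every class in $H^3(S^3\times S^3\times\R;\R)\cong\R^2$ is the transverse volume class of a smooth foliation of codimension three.
\end{exmp}

\subsection{Periods of the Top Volume Class}
Let $M$ be a closed connected oriented aspherical manifold of dimension $n\ge3$ with centerless fundamental group, and let $v$ be a volume form. Let $\mathcal H$ be the kernel of the flux homomorphism on the identity component of $\mathrm{Diff}(M,v)$. The universal flat $M$-bundle over $B\mathcal H^\delta$ is fiber homotopically trivial. The component of its transverse volume class which comes from the base is the top volume class
\[
\xi_M\in H^n(B\mathcal H^\delta;\R).
\]
For $n=3$, Nosaka~\cite{Nos} shows that the periods of $\xi_M$ on integral homology, divided by $\int_Mv$, form a real closed field $\mathcal P$ which is independent of $(M,v)$.

We need two facts. Let $\mathcal S_M$ be the component, determined by a volume preserving atlas, of the space of lifts of $TM:M\to B\mathrm{SL}_n(\R)$ to $B\Gamma$. Let $\bar B\mathcal H$ be the homotopy fiber of $B\mathcal H^\delta\to B\mathcal H$. First, by McDuff's theorem~\cite{McD3} there is a map from $\bar B\mathcal H$ to the universal cover of $\mathcal S_M$ which is an isomorphism on integral homology. Second, the pullback of $\xi_M$ to $\bar B\mathcal H$ equals the pullback of $u$ under this map followed by evaluation at a point of $M$ (see \cite{Nos}, Section 1.1).

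\begin{theorem}
Suppose in addition that $n$ is odd and $M$ is parallelizable. Then every real number is a period of $\xi_M$ on $H_n(B\mathcal H^\delta;\Z)$. In particular, $\mathcal P=\R$.
\end{theorem}
\begin{proof}
A framing identifies $\mathcal S_M$ with a component of $\Map(M,F)$. By Theorem~\ref{haefliger}, maps $M\to F$ are classified by the pullback of $u$. So this component contains the composite of a degree one map $M\to S^n$ with the map $S^n\to F$ of class $\int_Mv$.

Let $c\in\R$. By Theorem~\ref{whitehead} there is a map $S^n\times S^n\to F$ whose restrictions to the two factors have classes $c$ and $\int_Mv$. It gives a map $S^n\to\mathcal S_M$ whose evaluation at a point of $M$ has class $c$. This map lifts to the universal cover, so by the two facts above $c$ is an integral period of $\xi_M$. The last statement follows because closed oriented $3$-manifolds are parallelizable.
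\end{proof}

\appendix
\section{Appendix}
\subsection{Obstruction Theory for Diagrams}
Let $\mathcal J$ be a small category. Consider diagrams of simplicial sets indexed by $\mathcal J$, up to objectwise weak equivalence. In Section 3 we take $\mathcal J=\mathcal S^{\mathrm{op}}\times\Z$, where the group $\Z$ is generated by $\theta$ and regarded as a category with one object. The category of diagrams of abelian groups is then $\mathcal M$.

For a diagram $A$ of abelian groups, the Dold--Kan correspondence and the free abelian group adjunction identify the homotopy classes of maps $Y\to K(A,m)$ with
\[
H^m(Y;A)=\Ext^m(C_*(Y;\Z),A).
\]
If $Z$ is a diagram of simply connected spaces, then each map $P_jZ\to P_{j-1}Z$ in its Postnikov tower is the homotopy fiber of a $k$-invariant $P_{j-1}Z\to K(\pi_jZ,j+1)$, which is a map of diagrams (see~\cite{DK}).

\begin{proposition}\label{obstruction}
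Let $Z$ be a diagram of simply connected spaces, and let $Y$ be a diagram such that $H^{j+1}(Y;\pi_jZ)=0$ for all $j>n$. Then every map $Y\to P_nZ$ lifts to $P_jZ$ in the homotopy category of diagrams, for every $j\ge n$.
\end{proposition}
\begin{proof}
Given a lift to $P_{j-1}Z$, its composite with the $k$-invariant is null-homotopic by hypothesis. It therefore lifts to the homotopy fiber $P_jZ$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BM}
Berdnikov, Aleksandr and Manin, Fedor.
\textit{Scalable spaces.}
Invent. Math. 229 (2022), 1055--1100.
\bibitem{CS}
Clausen, Dustin and Scholze, Peter.
\textit{Analytic Stacks.}
Lecture course, IH\'ES and MPIM Bonn (2023--2024).
\bibitem{DK}
Dwyer, William G. and Kan, Daniel M.
\textit{An obstruction theory for diagrams of simplicial sets.}
Indag. Math. 46 (1984), 139--146.
\bibitem{FHT}
F\'elix, Yves, Halperin, Stephen and Thomas, Jean-Claude.
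\textit{Rational Homotopy Theory.}
Graduate Texts in Mathematics 205, Springer (2001).
\bibitem{Hae}
Haefliger, Andr\'e.
\textit{Homotopy and integrability.}
Manifolds--Amsterdam 1970, Lecture Notes in Math. 197 (1971), 133--163.
\bibitem{Hur}
Hurder, Steven.
\textit{Global invariants for measured foliations.}
Trans. Amer. Math. Soc. 280 (1983), 367--391.
\bibitem{HM}
Hurder, Steven and Mitsumatsu, Yoshihiko.
\textit{The intersection product of transverse invariant measures.}
Indiana Univ. Math. J. 40 (1991), 1169--1183.
\bibitem{MW}
Madsen, Ib and Weiss, Michael.
\textit{The stable moduli space of Riemann surfaces: Mumford's conjecture.}
Ann. of Math. 165 (2007), 843--941.
\bibitem{Mat}
Mather, John N.
\textit{The vanishing of the homology of certain groups of homeomorphisms.}
Topology 10 (1971), 297--298.
\bibitem{McD1}
McDuff, Dusa.
\textit{Local homology of groups of volume preserving diffeomorphisms. I.}
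Ann. Sci. \'Ecole Norm. Sup. 15 (1982), 609--648.
\bibitem{McD3}
McDuff, Dusa.
\textit{Local homology of groups of volume-preserving diffeomorphisms. III.}
Ann. Sci. \'Ecole Norm. Sup. 16 (1983), 529--540.
\bibitem{Mor}
Morita, Shigeyuki.
\textit{Discontinuous invariants of foliations.}
Foliations (Tokyo, 1983), Adv. Stud. Pure Math. 5 (1985), 169--193.
\bibitem{MP}
Mu\~noz, Vicente and P\'erez-Marco, Ricardo.
\textit{Ergodic solenoidal homology: realization theorem.}
Comm. Math. Phys. 302 (2011), 737--753.
\bibitem{Nos}
Nosaka, Takefumi.
\textit{Integral periods of the top volume class on volume-preserving diffeomorphism groups.}
arXiv:2611.35864 (2026).
\bibitem{RS}
Ruelle, David and Sullivan, Dennis.
\textit{Currents, flows and diffeomorphisms.}
Topology 14 (1975), 319--327.
\bibitem{Serre}
Serre, Jean-Pierre.
\textit{Groupes d'homotopie et classes de groupes ab\'eliens.}
Ann. of Math. 58 (1953), 258--294.
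\bibitem{Sul}
Sullivan, Dennis.
\textit{Differential forms and the topology of manifolds.}
Manifolds--Tokyo 1973, Univ. Tokyo Press (1975), 37--49.
\bibitem{Wh}
Whitehead, George W.
\textit{Elements of Homotopy Theory.}
Graduate Texts in Mathematics 61, Springer (1978).
\end{thebibliography}
\end{document}
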